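\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}
\surroundwithmdframed[nobreak=true,linewidth=0.6pt]{algorithm}

\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\Rel}{\textnormal{\textsf{Rel}}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Ot}{\widetilde{O}}

\title{Faster approximation of two-terminal network reliability}
\author{Claude}
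\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a fully polynomial-time randomised approximation scheme for two-terminal reliability on directed graphs with $n$ vertices and $m$ arcs that runs in time $\Ot(m+n^2\eps^{-2})$, where $\eps$ is the relative error.
The best previous bound, by Feng, Fu and Guo, was $\Ot(nm\eps^{-2})$.
If the reliability is $q$, we also achieve expected time $\Ot(m\eps^{-2}\log(2/q))$ on directed graphs and $\Ot(m+n\eps^{-2}\log(2/q))$ on undirected graphs.
On every graph, $\log(1/q)$ can be approximated in near-linear time.
The main tool is a directed version of the Kozma--Nitzan gluing inequality, which we prove with a loss of $O(\log^2n)$.
\end{abstract}

\section{Introduction}

Two-terminal reliability is one of the original $\#\mathsf P$-complete problems of Valiant~\cite{Val79}, and it resisted approximation for longer than its all-terminal relatives.
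For undirected graphs, Karger~\cite{Kar01} approximated all-terminal unreliability, and Guo and Jerrum~\cite{GJ19} all-terminal reliability.
The two-terminal problem was settled first on acyclic graphs~\cite{ACJR21,FG24}, and only recently on general graphs, by Feng, Fu and Guo~\cite{FFG26}.
Chen and Liu~\cite{CL26} then obtained a more general but slower algorithm from matroid intersection.
This paper is about how fast the problem can be solved.

The input is a directed graph $G=(V,E)$ with $n$ vertices and $m$ arcs, terminals $s\neq t$, and probabilities $p_e\in(0,1]$.
Every arc $e$ is \emph{open} with probability $p_e$, independently.
We write $u\reach v$ if an open directed path, possibly of length zero, leads from $u$ to $v$, and we want to estimate
\[
  \Rel(s,t):=\Pr[s\reach t].
\]
We assume that every vertex can be reached from $s$ in $G$, since one graph search removes the others.
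Thus $m\geq n-1$.
Let $P:=\sum_ep_e\leq m$ be the \emph{total open probability}.

A \emph{fully polynomial-time randomised approximation scheme} (FPRAS) takes also $\eps\in(0,1]$, and returns a number in $(1\pm\eps)\Rel(s,t)$ with probability at least $3/4$, in time polynomial in the input length and $1/\eps$.
We use the cost model of~\cite{FFG26}, in which arithmetic operations, memory accesses and uniform draws from $(0,1)$ take unit time.
The notation $\Ot$ suppresses powers of $\log(nm/\eps)$, and nothing that depends on the $p_e$.

The fastest known schemes are those of~\cite{FFG26}.
On directed graphs they take time $\Ot(m+n(n+P)\eps^{-2})$, which is $\Ot(nm\eps^{-2})$ in the worst case.
On undirected graphs they take time $\Ot(m+n^2\eps^{-2})$, by means of a contraction that uses the symmetry of connectivity.
Our first result is that the smaller bound holds for all directed graphs.

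\begin{theorem}\label{thm:main}
Two-terminal reliability on directed graphs has an FPRAS with running time $\Ot(m+n^2\eps^{-2})$.
\end{theorem}

For dense graphs and fixed $\eps$, this replaces $n^3$ by $n^2$, the size of the input.
For sparser graphs, we can replace the factor $n$ in $nm$ by
\[
  \ell:=\min\Bigl\{d,\ \log_2\frac{2}{\Rel(s,t)}\Bigr\}\in[1,n-1],
\]
where $d$ is the largest number of arcs on a simple path starting at $s$.
The algorithm is not given~$\ell$.

\begin{theorem}\label{thm:sensitive}
Two-terminal reliability on directed graphs has an FPRAS with expected running time $\Ot(m+(n+P)\ell\eps^{-2})$, which also obeys the bound of Theorem~\ref{thm:main} on every execution.
\end{theorem}

\begin{theorem}\label{thm:undirected}
Two-terminal reliability on undirected graphs has an FPRAS with expected running time
$\Ot\bigl(m+n\eps^{-2}\min\{n,\log(2/\Rel(s,t))\}\bigr)$.
\end{theorem}

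So the time is near-linear whenever the reliability is at least $\exp(-\operatorname{polylog}n)$.
For example, the spanning subgraphs in which $s$ reaches $t$ can be counted approximately in expected time $\Ot(m\eps^{-2}\operatorname{dist}(s,t))$, because $\Rel(s,t)\geq2^{-\operatorname{dist}(s,t)}$ when all $p_e=1/2$.
If we ask only for the exponent of the reliability, near-linear time suffices on every input.

\begin{theorem}\label{thm:coarse}
There is an algorithm that, given a directed graph and $\eps\in(0,1]$, runs in time $\Ot(m+(n+P)\eps^{-1})$ and returns $\widehat R$ such that, with probability at least $3/4$,
\[
  \tfrac12\,\Rel(s,t)^{1+\eps}\leq\widehat R\leq2\,\Rel(s,t)^{1-\eps}.
\]
\end{theorem}

One would most like an FPRAS that takes near-linear time on every graph.
We do not obtain one: when $m=O(n)$ and $\ell=\Omega(n)$, our schemes are quadratic, as are those of~\cite{FFG26}.
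We show that this is unavoidable for algorithms that only simulate the network.
In the \emph{coin model}, the graph is given, the probabilities $p_e\in[1/2,1]$ are hidden, and the algorithm may toss a fresh coin of bias $p_e$ for any $e$ that it chooses.

\begin{theorem}\label{thm:lower}
Let $1\leq k\leq m/4$ and $\eps\leq1/4$.
Consider paths with $m$ arcs whose reliability lies in $[e^{-4k},e^{-k}]$.
Suppose that on each of them, with probability at least $3/4$, an algorithm in the coin model returns a number in $(1\pm\eps)\Rel(s,t)$ after at most $N$ tosses.
Then $N\geq mk/(24\eps^2)$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:sensitive} remain true for simple graphs in the coin model (Remark~\ref{rem:coins}), so in that model both are tight on paths, up to logarithmic factors.
In the standard model the question is open, but a subquadratic algorithm would have to beat the Monte Carlo rate $\eps^{-2}$ on all graphs (Remark~\ref{rem:barrier}).

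\subsection{High-level overview of Theorem~\ref{thm:main}}

We start from the algorithm of~\cite{FFG26}.
It estimates the numbers $q_v:=\Pr[s\reach v]$ in rounds, treating in each round a \emph{layer} $L$ of vertices whose values $q_v$ are close to a common threshold $\tau$.
A round resumes graph searches from stored snapshots, so that every vertex of $L$ is found about $\rho$ times, and it stores new snapshots at these vertices.
All rounds together cost $\Ot(\rho m)$.
The progress is measured by a \emph{prediction} of $q_y$ for each vertex $y$.
In~\cite{FFG26}, the effect of one search on this prediction is bounded by about
$(\tau/\rho)\sum_{v\in L}\Pr[v\reach y]$, which Harris's inequality bounds by $O(|L|q_y/\rho)$.
The sizes of the layers may add up to $n-1$, and so that analysis needs $\rho\geq n$.
We make three changes.

\paragraph{From a sum to a union.}
The effect of one search is $\tau/\rho$ times a sum of conditional probabilities of disjoint events, each of which implies the event $L\reach y$ that some vertex of $L$ reaches $y$.
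Such a sum has an exponential tail at the scale $\Pr[L\reach y]$, which can be far below $\sum_{v\in L}\Pr[v\reach y]$.

\paragraph{A gluing inequality.}
To profit from this, we need a substitute for Harris's inequality that treats the whole set $L$ at once.

\begin{theorem}\label{thm:gluing}
In a directed graph on $n\geq2$ vertices with independently open arcs, all vertices $s,y$ and all nonempty vertex sets $L$ satisfy
\[
  \min_{v\in L}\Pr[s\reach v]\cdot\Pr[L\reach y]\leq24\lceil\log_2n\rceil^2\,\Pr[s\reach y].
\]
\end{theorem}

As a result, a round adds relative variance $\Ot(1/\rho)$, whatever the size of its layer.
The threshold at least halves in every round, and this leads to Theorem~\ref{thm:sensitive}.

\paragraph{Balancing the rounds.}
A graph may have a dense part, where searches are expensive, and a long thin part, which needs many rounds.
We therefore let $\rho$ depend on the round.
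If round $r$ costs $c_r\rho_r$, then making $\rho_r$ proportional to $c_r^{-1/2}$ gives total time $\Ot((\sum_r\sqrt{c_r})^2\eps^{-2})$.
We show that $c_r$ is at most about the square of the number of vertices whose values $q_v$ are within a polynomial factor of the current threshold.
Hence $\sum_r\sqrt{c_r}=O(n\log n)$.
The costs $c_r$ are unknown, and a stopping rule makes the choice without estimating them.

\paragraph{Related work.}
The snapshots, the deferred exploration, the pilot runs, the predictions, the monitored algorithm and the data structures used below all come from~\cite{FFG26}.
We include the proofs of the facts that we need about them.
Resuming simulations from intermediate states is the classical splitting method for rare events~\cite{KH51,GHSZ99}, and the square-root allocation of samples is familiar from multilevel Monte Carlo~\cite{Gil08}.

For undirected graphs, Kozma and Nitzan~\cite[Conjecture~1]{KN24} conjectured the inequality of Theorem~\ref{thm:gluing} with constant one, and showed that it rules out percolation at criticality on $\mathbb Z^d$.
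Their conjecture was proved in 2026; see~\cite{BL26,Gou26,Exp26} and the references there.
We need directed graphs, where the constant cannot be one (Remark~\ref{rem:directed}), and our argument does not use those proofs.

\subsection{Organisation}
Section~\ref{sec:gluing} proves Theorem~\ref{thm:gluing}.
Section~\ref{sec:algorithm} gives the algorithm and deduces Theorems~\ref{thm:main} and~\ref{thm:sensitive} from two lemmas, which are proved in Sections~\ref{sec:accuracy} and~\ref{sec:work}.
Sections~\ref{sec:undirected}, \ref{sec:coarse} and~\ref{sec:lower} prove Theorems~\ref{thm:undirected}, \ref{thm:coarse} and~\ref{thm:lower}, respectively.

\section{The gluing inequality}\label{sec:gluing}

We repeatedly use the \emph{maximal inequality} of Ville and Doob: a nonnegative supermartingale that starts at $\mu$ ever reaches $x>0$ with probability at most $\mu/x$.

\subsection{Proof of Theorem~\ref{thm:gluing}}

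Write $q_v:=\Pr[s\reach v]$ and $\tau:=\min_{v\in L}q_v$, and assume $\tau>0$.
Enlarging $L$ only increases $\Pr[L\reach y]$, so we may take $L=\{v:q_v\geq\tau\}$.
Then $s\in L$.
The claim is trivial for $y\in L$, so let $y\notin L$, and put $\alpha:=\Pr[L\reach y]$.

\paragraph{A backward search.}
Fix an order of the vertices, and let $Z_0:=\emptyset$.
Given $Z_i$, reveal the states of all arcs entering $Z_i$.
Let $U_i$ consist of the vertices outside $Z_i$ that either equal $y$ or have an open arc into $Z_i$.
If $U_i$ is nonempty and disjoint from $L$, let $z_i$ be its least vertex, and continue with $Z_{i+1}:=Z_i\cup\{z_i\}$.
Otherwise stop, and set $T:=i$.
If $U_T$ meets $L$, let $X=z_T$ be the least vertex of $U_T\cap L$.
If $U_T$ is empty, let $X:=\bot$ and leave $z_T$ undefined.
Every $z_i$ reaches $y$, and $X\neq\bot$ exactly when $L\reach y$.

Let $\mathcal F_i$ be the information revealed up to step $\min\{i,T\}$.
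It determines whether $z_i$ is defined, and its value.
Given $\mathcal F_i$, for $i\leq T$, the arcs that do not enter $Z_i$ have their original product law.
For $v\in L$, consider the martingale $\pi_i(v):=\Pr[X=v\mid\mathcal F_i]$, and let
\[
  W_i:=\sum_{v\in L}\max_{j\leq i}\pi_j(v)\qquad\text{and}\qquad W:=W_T\leq n.
\]

\begin{lemma}\label{lem:glue-identity}
We have $\tau\alpha\leq\E[W\ind_{s\reach y}]$.
\end{lemma}

\begin{proof}
Fix $v\in L$.
For a fixed set $Z$, let $g(Z)$ be the probability that some open path from $s$ to $v$ has no vertex in $Z$.
Let $\mathcal E_i$ be the event that $z_i$ is defined, that some open path from $s$ to $v$ avoids $Z_i$, and that every such path visits $z_i$.
These events are disjoint, because $Z_j\supseteq Z_i\cup\{z_i\}$ for $j>i$.
Each of them implies $s\reach z_i$, and hence $s\reach y$.

A path that avoids $Z_i$ uses no revealed arc.
Therefore $\Delta_i:=\Pr[\mathcal E_i\mid\mathcal F_i]$ equals $g(Z_i)-g(Z_i\cup\{z_i\})$ if $z_i$ is defined, and it is zero otherwise.
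On the event $X=v$, the sum $\sum_i\Delta_i$ telescopes to $g(\emptyset)-g(Z_T\cup\{v\})=q_v$.
As $\Delta_i$ and $\pi_i(v)$ are $\mathcal F_i$-measurable,
\[
  q_v\Pr[X=v]=\sum_i\E[\ind_{X=v}\Delta_i]=\sum_i\E[\pi_i(v)\Delta_i]
  =\sum_i\E[\pi_i(v)\ind_{\mathcal E_i}]\leq\E\Bigl[\ind_{s\reach y}\max_i\pi_i(v)\Bigr].
\]
Now sum over $v\in L$.
\end{proof}

It remains to show that $W$ is seldom large.
Put $\kappa:=1+2\ln n$.
For $k\geq0$, let $T_k$ be the first $i$ with $W_i\geq1+k\kappa$, or $\infty$ if there is none.
Since $\sum_v\pi_i(v)\leq1$, we have $W_0\leq1$ and $W_{i+1}-W_i\leq1$.
Thus
\begin{equation}\label{eq:overshoot}
  W_{T_k}\leq2+k\kappa\qquad\text{whenever }T_k<\infty.
\end{equation}

\begin{lemma}\label{lem:glue-tail}
For every $k\geq0$, we have $\Pr[T_k<\infty]\leq n\alpha2^{-k}$.
\end{lemma}

\begin{proof}
If $T_0<\infty$, then some $\pi_i(v)$ is at least $1/n$.
By the maximal inequality, this has probability at most $\sum_vn\pi_0(v)=n\alpha$.

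For every $i$, we have $W-W_i\leq\sum_v(\max_{j\geq i}\pi_j(v)-\pi_i(v))$.
The maximal inequality gives
\[
  \E[W-W_i\mid\mathcal F_i]\leq\sum_{v\in L}\int_{\pi_i(v)}^1\frac{\pi_i(v)}x\,dx
  =\sum_{v\in L}\pi_i(v)\ln\frac1{\pi_i(v)}\leq\ln n.
\]
The last sum is bounded by the entropy of the conditional law of $X$, which has at most $|L|+1\leq n$ values.
If $T_k=i$ and $T_{k+1}<\infty$, then $W-W_i\geq\kappa-1=2\ln n$ by~\eqref{eq:overshoot}.
Markov's inequality now gives $\Pr[T_{k+1}<\infty]\leq\frac12\Pr[T_k<\infty]$.
\end{proof}

Suppose that $i<T$.
Then $Z_i$ and $U_i$ are disjoint from $L$, and in particular $s\notin Z_i$.
An open path from $s$ to $y$ therefore has an initial part that avoids $Z_i$ and ends in $U_i$.
This part uses no revealed arc, so
\[
  \Pr[s\reach y\mid\mathcal F_i]\leq\sum_{v\in U_i}q_v\leq n\tau\qquad\text{on the event }i<T.
\]
By~\eqref{eq:overshoot}, $W>2+k\kappa$ implies $T_k<T$.
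Conditioning on $\mathcal F_{T_k}$ and using the two lemmas, we obtain
\[
  \tau\alpha\leq(2+k\kappa)q_y+n\Pr[T_k<T\text{ and }s\reach y]\leq(2+k\kappa)q_y+n^32^{-k}\tau\alpha.
\]
Take $k=4\lceil\log_2n\rceil$, so that $n^32^{-k}\leq\frac12$.
As $\kappa\leq2.4\lceil\log_2n\rceil$, we conclude that $\tau\alpha\leq2(2+k\kappa)q_y\leq24\lceil\log_2n\rceil^2q_y$.
\qed

\begin{remark}\label{rem:directed}
Some loss is necessary in directed graphs; we believe that this observation is already in~\cite{KN24}.
For $i=1,2$, let the arcs $(s,v_i)$ and $(v_i,y)$ have probability $\frac12$, and let $(y,v_i)$ have probability one.
For $L=\{v_1,v_2\}$, the left side of Theorem~\ref{thm:gluing} is $\frac58\cdot\frac34=\frac{15}{32}$, while $\Pr[s\reach y]=\frac{14}{32}$.
\end{remark}

\subsection{Reduction and notation}\label{sec:notation}

We delete the loops of $G$, and merge each family of parallel arcs into one arc, which is open when some member of the family is.
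This takes time $\Ot(m)$, preserves $\Rel(s,t)$ and $\ell$, and does not increase $P$.
From now on $G$ is simple, and
\[
  \Lambda:=\lceil\log_2(n+1)\rceil\geq2,\qquad K:=24\Lambda^2.
\]

For use in Section~\ref{sec:coarse}, we allow several starting vertices.
A \emph{source} is a set $R_1$ with $s\in R_1$ and $t\notin R_1$, together with weights $w_u>0$ for $u\in R_1$.
The arcs entering $R_1$ are regarded as deleted, and we put
\[
  q_y:=\sum_{u\in R_1}w_u\Pr[u\reach y].
\]
Every $q_y$ is positive, as one sees from the last vertex in $R_1$ on a path from $s$ to $y$.
The \emph{standard source} has $R_1=\{s\}$ and $w_s=1$, and then $q_t=\Rel(s,t)$.

\begin{lemma}\label{lem:inequalities}
The following hold for every source.
\begin{enumerate}[label=(\alph*)]
  \item $\min_{v\in L}q_v\cdot\Pr[L\reach y]\leq Kq_y$ for every vertex $y$ and nonempty $L\subseteq V$.
  \item $q_u\Pr[u\reach y]\leq q_y$ for all $u,y$. In particular, $p_eq_u\leq\min\{q_u,q_v\}$ for every arc $e=(u,v)$.
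  \item $\sum_{e=(u,v)\in F}p_eq_u\leq(1+\sum_{e\in F}p_e)\,q_v$ for every set $F$ of arcs entering $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add a vertex $s'$, with an arc of probability $\xi w_u$ to every $u\in R_1$.
Then $\Pr[s'\reach y]/\xi\to q_y$ as $\xi\to0$.
So it is enough to prove the inequalities with $\Pr[s'\reach\cdot]$ in place of $q$, in a graph with $n+1$ vertices.
Now~(a) is Theorem~\ref{thm:gluing}.
Part~(b) follows from Harris's inequality~\cite{Har60}, which says that increasing events are positively correlated.

For~(c) we follow~\cite[Section~6.4]{FFG26}.
For $e=(u,v)$, let $\mathcal A_e$ be the event that, in the graph without $e$, the vertex $s'$ reaches $u$ but not $v$.
Then $q_u\leq q_v+\Pr[\mathcal A_e]$.
If $\mathcal A_e$ occurs and $e$ is open, then $s'\reach v$, and all open simple paths from $s'$ to $v$ end with $e$.
These events are disjoint for different $e$, so $\sum_{e\in F}p_e\Pr[\mathcal A_e]\leq q_v$, and~(c) follows.
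\end{proof}

\section{The main algorithm}\label{sec:algorithm}

\subsection{The deferred exploration}

The algorithm grows a set $R\supseteq R_1$ of \emph{resolved} vertices.
A \emph{snapshot} at $u\in R$ is a pair $x=(A,u)$ with $u\in A\subseteq V$.
For a vertex $y$, let
\[
  \Reach_R(x;y):=\Pr[\text{some open path from $u$ to $y$ has all its vertices after $u$ outside $A\cup R$}].
\]
For $y\in R$, this is one if $y=u$ and zero otherwise.
The following search is taken from~\cite{FFG26}.

\begin{algorithm}[Exploration]\label{alg:explore}
The input is $R$, a \emph{layer} $L\subseteq V\setminus R$, and a snapshot $(A,u)$ at a vertex of $R$.
To \emph{scan} a vertex $z$, draw the open arcs from $z$ to $V\setminus R$, using fresh randomness.
Each of their heads that is not yet in $D$ is added to $D$ and becomes \emph{waiting}.
\begin{enumerate}
  \item Set $D\gets A$ and scan $u$.
  \item While there are waiting vertices, remove one of them, $z$, by a fixed rule that prefers vertices outside $L$.
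  If $z\in L$, \emph{record} the snapshot $(D,z)$. Then scan $z$.
\end{enumerate}
\end{algorithm}

Whatever the layer, this is a complete graph search from $u$ that avoids the other vertices of $A\cup R$.
Hence it scans $y$ with probability $\Reach_R(x;y)$, and it scans no vertex twice.

\subsection{Pools and samples}

The algorithm stores a multiset of snapshots, the \emph{pool}.
Each entry $x$ has a \emph{weight} $w_x>0$ and a \emph{load} $\beta_x\geq0$.
The load will measure the variance accumulated by the ancestors of $x$.
The \emph{prediction} for a vertex $y$ is
\[
  Q(y):=\sum_xw_x\Reach_R(x;y).
\]
For $y\in R$, this is the total weight $\widehat q_y$ of the entries at $y$.
For other vertices it is not computed.

For $u\in R$, let $\Out_u$ be the event that some arc from $u$ to $V\setminus R$ is open, and let $\gamma_u$ be its probability.
The \emph{outflow} is $\Phi:=\sum_{u\in R}\widehat q_u\gamma_u$.
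For $v\notin R$ and an entry $x$ at $u$, we have $\Reach_R(x;v)\leq\gamma_u$.
Together with a union bound for $\gamma_u$, this gives
\begin{equation}\label{eq:outflow}
  \max_{v\notin R}Q(v)\leq\Phi\leq\sum_{e=(u,v):\,u\in R,\,v\notin R}p_eQ(u).
\end{equation}

Let $\Phi>0$.
A \emph{sample} with layer $L$ picks an entry $x=(A,u)$ with probability $w_x\gamma_u/\Phi$, and runs Algorithm~\ref{alg:explore} from it, conditioned on $\Out_u$.
Its \emph{size} $J\geq1$ is the number of open arcs that it draws.
Write $\E_x$ for the expectation over the unconditioned exploration from $x$.
If a function $\varphi$ of $x$ and the exploration vanishes outside $\Out_u$, then its mean over a sample is
\begin{equation}\label{eq:sample}
  \E\,\varphi=\frac1\Phi\sum_xw_x\,\E_x\varphi.
\end{equation}
In particular, for any layer, any $v\notin R$ and any arc $e=(u,v)$,
\begin{equation}\label{eq:scan}
  \Pr[\text{a sample scans }v]=\frac{Q(v)}\Phi
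  \qquad\text{and}\qquad
  \Pr[\text{a sample draws }e]=\frac{p_eQ(u)}\Phi.
\end{equation}

\subsection{The full algorithm}

We may assume that $\eps\leq\frac12$.
Set
\[
  \theta:=60\Lambda\qquad\text{and}\qquad\beta_*:=\frac{\eps^2}{3840K\Lambda}.
\]

\begin{algorithm}[Main algorithm]\label{alg:main}
The input is a source, $\eps\in(0,\frac12]$, and one of the two rules below.
All samples use fresh randomness.
\begin{enumerate}
  \item Set $R\gets R_1$ and $\tau\gets\infty$.
  For each $u\in R_1$, put $(\{u\},u)$ in the pool, with weight $w_u$ and load $0$.
  \item While $t\notin R$, perform a \emph{round}:
  \begin{enumerate}[label=(\alph*)]
    \item \emph{Threshold.} If $\Phi=0$, abort. Set $\tau\gets\min\{\tau/2,\Phi\}$ and $\nu\gets\Phi/\tau\geq1$.
    \item \emph{Pilot run.} Draw $T=\lceil\theta\nu\rceil$ samples with the empty layer.
    Let $L$ be the set of vertices outside $R$ that are scanned by at least $T/\nu$ of them.
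    \item \emph{Allocation.} Choose $M$ by the rule, and set $b\gets\nu/M$.
    If $b+\max_x\beta_x>\beta_*$, abort.
    \item \emph{Resolving run.} Draw $M$ samples with the layer $L$.
    Afterwards, add all their records to the pool, and set $R\gets R\cup L$.
    A record of a sample that started from $x$ has weight $\Phi/M$ and load $\beta_x+b$.
  \end{enumerate}
  \item Return $\widehat q_t$.
\end{enumerate}
\emph{Uniform rule} with parameter $\rho\geq1$: take $M=\lceil\rho\nu\rceil$.

\noindent
\emph{Balanced rule} with parameter $B\geq1$: draw samples with the empty layer, of sizes $J_1,J_2,\ldots$, until $k(J_1+\dots+J_k)\geq\nu B^2$ for the first time, and take $M=k$.
\end{algorithm}

A layer may be empty.
We write $R_r$, $Q_r$, $\Phi_r$ for the values at the start of round $r$, and $\tau_r$, $\nu_r$, $L_r$, $b_r$ for the values chosen in it.

\subsection{The proofs of Theorems~\ref{thm:main} and~\ref{thm:sensitive}}

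\begin{definition}\label{def:monitored}
The \emph{monitored algorithm} is Algorithm~\ref{alg:main} with two extra tests, which take no time and serve only the analysis.
It is \emph{halted} as soon as a test fails.
\begin{enumerate}[label=(T\arabic*)]
  \item After a pilot run, test that $\{v\notin R:Q(v)\geq2\tau\}\subseteq L\subseteq\{v\notin R:Q(v)\geq\tau/2\}$.
  \item At the end of a round, test that $|Q(y)-q_y|\leq\eps q_y$ for all $y\in V$.
\end{enumerate}
\end{definition}

If it is not halted, then it coincides with Algorithm~\ref{alg:main}, and by (T2) any value that it returns lies in $(1\pm\eps)q_t$.
Note that being halted is different from aborting.

\begin{lemma}[Accuracy]\label{lem:accuracy}
For every source and either rule, the monitored algorithm is halted with probability at most $1/(100n)$.
\end{lemma}

\begin{lemma}[Runtime]\label{lem:runtime}
Consider the monitored algorithm with the standard source.
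\begin{enumerate}[label=(\alph*)]
  \item Under the uniform rule with $\rho=k/\beta_*$, where $k\geq1$, its expected time is $\Ot(m+k(n+P)\eps^{-2})$.
  It never aborts if $k\geq\ell+3$.
  \item Under the balanced rule with $B=7000n\Lambda/\beta_*$, its expected time is $\Ot(m+n^2\eps^{-2})$.
  It aborts with probability at most $1/100$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main} as in Lemma~\ref{lem:runtime}(b).
Return $0$ if it aborts, or if it exceeds $100$ times the bound on the expected time given there.
By the two lemmas and Markov's inequality, the answer is wrong with probability at most $\frac1{100n}+\frac1{100}+\frac1{100}\leq\frac1{40}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sensitive}]
A \emph{trial} runs Algorithm~\ref{alg:main} as in Lemma~\ref{lem:runtime}(a) for $k=1,2,4,\ldots$, until a run returns a value.
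The first power of two that is at least $\ell+3$ is at most $8\ell$, and it is reached within $2n$ runs.
With probability at least $0.98$, none of the monitored versions of these runs is halted.
By Markov's inequality, there is thus a number $W_0=\Ot(m+(n+P)\ell\eps^{-2})$ such that, with probability at least $0.96$, a trial returns a correct estimate within time $W_0$.
Call such a trial \emph{successful}.

Run $5N$ independent trials and the algorithm of Theorem~\ref{thm:main} in lockstep.
Once $4N$ trials have finished, return the median of their values.
If the algorithm of Theorem~\ref{thm:main} finishes first, return its answer.
For a suitable $N=O(\log n)$, the Chernoff bound shows that at least $4N$ trials are successful with probability at least $1-1/(100n)$.
In that case we stop within time $O(NW_0)$, and a median is correct because at most $N$ of its $4N$ values are wrong.
So the error probability is at most $\frac1{40}+\frac1{200}=0.03$.
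The time is always $\Ot(m+n^2\eps^{-2})$, and its expectation is
$\Ot(W_0+(m+n^2\eps^{-2})/n)=\Ot(m+(n+P)\ell\eps^{-2})$.
\end{proof}

\section{Accuracy}\label{sec:accuracy}

\subsection{The monitored algorithm}

We have $Q_1(y)=q_y$ for all $y$.
Hence, by (T2), every round $r$ that the monitored algorithm begins satisfies
\begin{equation}\label{eq:accurate}
  \tfrac12q_y\leq Q_r(y)\leq\tfrac32q_y\qquad\text{for all }y\in V.
\end{equation}

\begin{lemma}\label{lem:monitored}
Every round $r$ begun by the monitored algorithm has $\Phi_r>0$, and the following hold.
\begin{enumerate}[label=(\alph*)]
  \item If (T1) is passed, then $q_v\geq\tau_r/3$ for $v\in L_r$, and $q_v\leq4\tau_r$ for $v\notin R_r\cup L_r$.
  \item $\tau_r/(2n^2)\leq\max_{v\notin R_r}q_v\leq8\tau_r$.
  \item $r\leq5n\Lambda$. For the standard source, also $r\leq4+\log_2(1/q_t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
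By~\eqref{eq:outflow} and~\eqref{eq:accurate}, $\Phi_r\geq q_t/2>0$.
Part~(a) combines (T1) and~\eqref{eq:accurate}.

For~(b), let $v\notin R_r$.
If $\tau_r=\Phi_r$, then $q_v\leq2Q_r(v)\leq2\tau_r$.
Otherwise $\tau_r=\tau_{r-1}/2$, and $q_v\leq4\tau_{r-1}=8\tau_r$ by~(a).
In the other direction, \eqref{eq:outflow}, \eqref{eq:accurate} and Lemma~\ref{lem:inequalities}(b) give $\tau_r\leq\Phi_r\leq\frac32n^2\max_{v\notin R_r}q_v$.

By~(b), every threshold lies in $[q_v/8,2n^2q_v]$ for some vertex $v$.
The thresholds at least halve, so each of these intervals contains at most $5+2\log_2n\leq5\Lambda$ of them.
For the standard source, $\tau_1\leq1$, and so $q_t\leq8\tau_r\leq2^{4-r}$.
This proves~(c).
\end{proof}

\subsection{The contribution of a sample}

Fix $R$, a layer $L$, a snapshot $x=(A,u)$ and a vertex $y$, and let $R':=R\cup L$.
If the exploration from $x$ records $x_1,x_2,\ldots$, then its \emph{contribution} is
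\[
  S:=\sum_{i\geq1}\Reach_{R'}(x_i;y).
\]
It vanishes outside $\Out_u$.
Part~(a) below is the last-exit identity of~\cite[Section~4]{FFG26}.
Part~(b) is what removes the dependence on $|L|$.
Its proof uses the moment computation familiar from Khas'minskii's lemma and the energy inequality for increasing processes.

\begin{lemma}\label{lem:contribution}
Let $H:=\Pr[L\reach y]$.
\begin{enumerate}[label=(\alph*)]
  \item $\E_xS=\Reach_R(x;y)-\Reach_{R'}(x;y)$.
  \item $\E_x[e^{zS}-1]\leq(z+2z^2H)\,\E_xS$ for every real $z$ with $|z|H\leq\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x_0:=x$ and write $x_i=(D_i,v_i)$.
\emph{Segment} $i$ of the exploration starts with the scan of $v_i$, and lasts until the next record or the end.
Let $\mathcal E_i$ be the event that segment $i$ exists and scans $y$.
Let $\mathcal G_i$ be the history before segment $i$, or the whole history if there is no such segment.
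Put $a_i:=\Reach_{R'}(x_i;y)$ if segment $i$ exists, and $a_i:=0$ otherwise.

No vertex outside $L$ is waiting when a segment starts or ends, and the vertices of $L$ found during a segment are not scanned in it.
Thus segment $i$ is a complete search from $v_i$ that avoids the other vertices of $D_i\cup R'$.
The vertices scanned earlier lie in $D_i\setminus\{v_i\}$, and given $\mathcal G_i$, the arcs leaving all unscanned vertices have their product law.
Therefore
\[
  \Pr[\mathcal E_i\mid\mathcal G_i]=a_i.
\]
The events $\mathcal E_0,\mathcal E_1,\ldots$ partition the event that $y$ is scanned.
Taking expectations and summing gives $\Reach_R(x;y)=\Reach_{R'}(x;y)+\E_xS$, which is~(a).

Let $j\geq i\geq1$.
If $\mathcal E_j$ occurs, then an open path leads from $v_j\in L$ to $y$, and none of its vertices was scanned before segment $i$.
Given $\mathcal G_i$, a path of this kind from $L$ to $y$ exists with probability at most $H$.
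Since the events $\mathcal E_j$ are disjoint,
\begin{equation}\label{eq:remaining}
  \E_x\Bigl[\sum_{j\geq i}a_j\Bigm|\mathcal G_i\Bigr]=\Pr\Bigl[\bigcup_{j\geq i}\mathcal E_j\Bigm|\mathcal G_i\Bigr]\leq H.
\end{equation}
Now $S^k\leq k!\sum_{1\leq i_1\leq\dots\leq i_k}a_{i_1}\cdots a_{i_k}$.
Condition on $\mathcal G_{i_{k-1}}$, and apply~\eqref{eq:remaining} to the sum over $i_k$.
Doing this $k-1$ times gives $\E_xS^k\leq k!\,H^{k-1}\E_xS$.
Consequently
\[
  \E_x[e^{zS}-1]\leq\Bigl(z+\sum_{k\geq2}|z|^kH^{k-1}\Bigr)\E_xS\leq(z+2z^2H)\,\E_xS.\qedhere
\]
\end{proof}

\subsection{The prediction supermartingale}

Let $\eta:=\eps/4$ and $a:=10\Lambda/\eta$, so that $24Ka\beta_*=\eta$.
Fix a vertex $y$ and a sign $\sigma\in\{1,-1\}$.
Define
\[
  f(\beta):=\sigma a-24Ka^2\beta
  \qquad\text{and}\qquad
  Y:=\frac1{q_y}\sum_xw_xf(\beta_x)\Reach_R(x;y).
\]
All loads lie in $[0,\beta_*]$, and on this interval $\sigma a-\eta a\leq f\leq\sigma a$.
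Let $Y_r$ be the value of $Y$ after $r-1$ resolving runs of the monitored algorithm, or its final value if there are fewer.
Then $Y_1=\sigma a$.

\begin{lemma}\label{lem:supermartingale}
The process $(e^{Y_r})_{r\geq1}$ is a supermartingale.
\end{lemma}

\begin{proof}
Condition on everything that precedes a resolving run.
This fixes the pool, $\tau$, $L$, $M$ and $b$, and we have $\beta_x+b\leq\beta_*$ for all $x$.
If $L$ is empty, then $Y$ does not change.
Otherwise Lemmas~\ref{lem:monitored}(a) and~\ref{lem:inequalities}(a) give $H:=\Pr[L\reach y]\leq3Kq_y/\tau$.
The new entries have weight $\lambda:=\Phi/M=b\tau$, so
\[
  \lambda H\leq3Kb\,q_y.
\]
A sample that starts from $x$ and has contribution $S$ adds $z_xS$ to $Y$, where $z_x:=\lambda f(\beta_x+b)/q_y$.
As $|f|\leq2a$ on $[0,\beta_*]$, we have $|z_x|H\leq6Ka\beta_*\leq\frac12$, and
\[
  z_x+2z_x^2H\leq\frac\lambda{q_y}\bigl(f(\beta_x+b)+24Ka^2b\bigr)=\frac\lambda{q_y}f(\beta_x).
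\]
Let
\[
  \Delta:=\frac1{q_y}\sum_xw_xf(\beta_x)\bigl(\Reach_R(x;y)-\Reach_{R\cup L}(x;y)\bigr),
\]
so that the terms of the old entries in $Y$ change by $-\Delta$ in total.
By~\eqref{eq:sample} and Lemma~\ref{lem:contribution}, one sample satisfies
\[
  \E\,e^{z_xS}=1+\frac1\Phi\sum_xw_x\E_x[e^{z_xS}-1]\leq1+\frac\lambda\Phi\Delta\leq e^{\Delta/M}.
\]
The $M$ samples are independent, so the new value $Y'$ has $\E\,e^{Y'}\leq e^{Y-\Delta}(e^{\Delta/M})^M=e^Y$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:accuracy}}

By Lemma~\ref{lem:supermartingale} and the maximal inequality, the probability that some $Y_r$ is at least $\sigma a+\eta a$ is at most $e^{-\eta a}=e^{-10\Lambda}$.
Suppose that this happens for no vertex $y$ and neither sign.
As $Y\geq(\sigma-\eta)aQ(y)/q_y$, after every round we have
\[
  1-\eps\leq\frac{1-\eta}{1+\eta}\leq\frac{Q(y)}{q_y}\leq\frac{1+\eta}{1-\eta}\leq1+\eps.
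\]
So (T2) fails with probability at most $2ne^{-10\Lambda}$.

Now condition on the history before a pilot run, and put $\theta':=T/\nu\geq\theta$.
By~\eqref{eq:scan}, the number of samples that scan $v\notin R$ is binomial with mean $\theta'Q(v)/\tau$.
We apply the Chernoff bounds.
If $Q(v)\geq2\tau$, this number is below $\theta'$ with probability at most $e^{-\theta'/4}$.
If $Q(v)<\tau/2$, it is at least $\theta'$ with probability at most $e^{-\theta'/6}$.
So (T1) fails in a given round with probability at most $ne^{-10\Lambda}$.
By Lemma~\ref{lem:monitored}(c), the probability of being halted is at most
\[
  (2n+5n^2\Lambda)e^{-10\Lambda}\leq7n^3(n+1)^{-14}\leq\frac1{100n}.
\]
This proves Lemma~\ref{lem:accuracy}.\qed

\section{Running time}\label{sec:work}

\subsection{Implementation}

\begin{lemma}\label{lem:implementation}
Algorithm~\ref{alg:main} can be implemented in time $O(\Lambda(m+\Sigma))$, where $\Sigma$ is the total size of its samples.
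\end{lemma}

\begin{proof}
We use the data structures of~\cite[Section~6]{FFG26}, and update them only locally.
The sets in snapshots are persistent binary trees over $V$.
A membership test or an insertion takes time $O(\Lambda)$ by path copying, and a record is a pointer.
The entries at a vertex all have the same weight, and they are kept in an array.

Each vertex has a balanced binary tree over its outgoing arcs.
A node stores the probability that some arc below it, with head outside $R$, is open.
To draw the open arcs below a node, given that there is one, choose which of its two children contain an open arc, according to the conditional law of these two independent events, and recurse into them.
An unconditioned scan first tosses a coin for the root.
Every node of the recursion lies above a drawn arc.
A further binary tree over $V$ holds the partial sums of the numbers $\widehat q_u\gamma_u$.
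It supplies $\Phi$, and it draws the start of a sample in time $O(\Lambda)$.
A sample of size $J$ makes at most $J+1$ scans, so it takes time $O(\Lambda J)$.

When $v$ is resolved, we update its leaf in the tree over $V$.
For each arc $(u,v)$, we also update one leaf in the tree of $u$, and the leaf of $u$ in the tree over $V$.
These updates take time $O(\Lambda m)$ altogether.
A pilot run lists the vertices that it scans, so selecting $L$ and clearing the counts is paid for by its samples.
The largest load is kept as a running maximum.
\end{proof}

\subsection{Sums over the rounds}

For a round $r$ of the monitored algorithm, define
\[
  c_r:=\frac1{\tau_r}\sum_{e=(u,v):\,v\notin R_r}p_eQ_r(u).
\]
By~\eqref{eq:scan}, a sample in this round has mean size $c_r/\nu_r$, whatever its layer.
Let $P_v$ be the sum of $p_e$ over the arcs entering $v$.
By~\eqref{eq:accurate} and Lemma~\ref{lem:inequalities}(c),
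\begin{equation}\label{eq:cost}
  c_r\leq\frac32\sum_{v\notin R_r}(1+P_v)\frac{q_v}{\tau_r}.
\end{equation}
If $r_v$ is the last round that begins with $v$ unresolved, then Lemma~\ref{lem:monitored}(b) gives
\begin{equation}\label{eq:geometric}
  q_v/\tau_r\leq8\cdot2^{-(r_v-r)}\qquad\text{for all }r\leq r_v.
\end{equation}
The first bound below is the amortisation of~\cite{FFG26}.
The second is the reason for the term $n^2$ in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:sums}
Every execution of the monitored algorithm satisfies
\[
  \sum_rc_r\leq24(n+P)\qquad\text{and}\qquad\sum_r\sqrt{c_r}\leq35n\Lambda.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:geometric}, $\sum_{r\leq r_v}q_v/\tau_r\leq16$.
Summing~\eqref{eq:cost} over $r$ gives the first bound.

For the second, let $N_r:=\{v\in V:\tau_r/n^2\leq q_v\leq8n\tau_r\}$ and $n_r:=|N_r|$.
We bound the sum of $p_eq_u$ over the arcs $e=(u,v)$ with $v\notin R_r$.
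Such an arc has $q_v\leq8\tau_r$ and $p_eq_u\leq\min\{q_u,q_v\}$, and it is of one of three kinds.
\begin{itemize}
  \item $\min\{q_u,q_v\}<\tau_r/n^2$. These arcs contribute at most $\tau_r$ together.
  \item $u,v\in N_r$. As $G$ is simple, these arcs contribute at most $8\tau_rn_r^2$.
  \item $v\in N_r$ and $q_u>8n\tau_r$. Then $p_e\leq q_v/q_u<1/n$.
  By Lemma~\ref{lem:inequalities}(c), the arcs of this kind that enter $v$ contribute at most $2q_v\leq16\tau_r$.
\end{itemize}
With~\eqref{eq:accurate}, this gives $c_r\leq\frac32(1+8n_r^2+16n_r)\leq12(n_r+1)^2$.
A vertex lies in $N_r$ for at most $4+3\log_2n\leq5\Lambda$ values of $r$, and there are at most $5n\Lambda$ rounds.
Hence $\sum_r\sqrt{c_r}\leq\sqrt{12}\cdot10n\Lambda\leq35n\Lambda$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:runtime}}

Given the history before round $r$, its pilot run has expected total size $\lceil\theta\nu_r\rceil c_r/\nu_r\leq2\theta c_r$.
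By Lemma~\ref{lem:sums}, all pilot runs together have expected size $\Ot(m)$.
By Lemma~\ref{lem:implementation}, it remains to bound the sizes of the other samples.
As $\Phi_r>0$, an abort can only be caused by the loads.

\paragraph{The uniform rule.}
The resolving run of round $r$ has expected size at most $2\rho c_r$, and these numbers add up to at most $48\rho(n+P)$.
This gives the time bound in~(a).

Give the initial entry \emph{generation} $0$, and give a record a generation one greater than that of the entry from which its sample started.
If $(A,u)$ has generation $g$, then $A$ contains a simple path of $G$ from $s$ to $u$ with at least $g$ arcs.
This follows by induction, since the vertex $v$ of a record $(D,v)$ is reached from $u$ through $D\setminus A$.
So at the start of round $r$, all generations are at most $\min\{d,r-1\}$.
Every round has $b\leq1/\rho$, and Lemma~\ref{lem:monitored}(c) gives
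\[
  b_r+\max_x\beta_x\leq\frac{\min\{d+1,r\}}\rho\leq\frac{\ell+3}k\,\beta_*.
\]
This completes the proof of~(a).

\paragraph{The balanced rule.}
Condition on the history before the allocation step of round $r$, and drop the index $r$.
Extend $J_1,J_2,\ldots$ to an infinite independent sequence.
Put $\Sigma_k:=J_1+\dots+J_k$ and $\overline J:=\sup_k\Sigma_k/k$.
The averages $\Sigma_k/k$ form a reverse martingale, so Doob's inequality gives $\Pr[\overline J>x]\leq\E[J_1]/x$.
As $\E J_1=c/\nu$,
\begin{equation}\label{eq:sqrt}
  \E\sqrt{\nu\overline J}\leq\int_0^\infty\min\{1,c/x^2\}\,dx=2\sqrt c.
\end{equation}
The definition of $M$ gives $M^2\overline J\geq M\Sigma_M\geq\nu B^2$ and $\Sigma_{M-1}^2\leq\overline J(M-1)\Sigma_{M-1}\leq\overline J\nu B^2$.
Thus
\[
  b=\frac\nu M\leq\frac{\sqrt{\nu\overline J}}B
  \qquad\text{and}\qquad
  \Sigma_{M-1}\leq B\sqrt{\nu\overline J},
\]
and by~\eqref{eq:sqrt}, $\E b\leq2\sqrt c/B$ and $\E\Sigma_{M-1}\leq2B\sqrt c$.

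The last sample is treated separately.
All sizes are at least one, so $M\leq\lceil B\sqrt\nu\rceil\leq2B\nu$.
Hence $J_M$ is at most the number of distinct arcs drawn by the first $\lceil B\sqrt\nu\rceil$ samples.
By~\eqref{eq:scan}, \eqref{eq:accurate} and Lemma~\ref{lem:inequalities}(b),
\[
  \E J_M\leq\sum_{e=(u,v):\,v\notin R}\min\Bigl\{1,\ 2B\nu\,\frac{p_eQ(u)}\Phi\Bigr\}
  \leq\sum_{e=(u,v):\,v\notin R}\min\Bigl\{1,\ \frac{3Bq_v}\tau\Bigr\}.
\]
By~\eqref{eq:geometric}, the terms of a fixed arc add up to $O(\log(2B))$ over all rounds.
The resolving run has expected size at most $\E[M]\,\E[J_1]$, which equals $\E\Sigma_M$ by Wald's identity.

We now sum over the rounds and apply Lemma~\ref{lem:sums}.
The samples of all allocation steps and resolving runs have expected total size
\[
  O\bigl(Bn\Lambda+m\log(2B)\bigr)=\Ot(m+n^2\eps^{-2}).
\]
Moreover, $\E\sum_rb_r\leq70n\Lambda/B=\beta_*/100$.
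Every load is a sum of values $b_r$ from distinct earlier rounds, so an abort implies $\sum_rb_r>\beta_*$.
Markov's inequality completes the proof of~(b).
\qed

\section{Undirected graphs}\label{sec:undirected}

We combine Theorem~\ref{thm:sensitive} with the reduction in~\cite{FFG26}, which rests on two results.
For a partition $\mathcal P$ of the vertices, $G/\mathcal P$ is the multigraph obtained by contracting the blocks, and $[v]$ is the block of~$v$.

\begin{lemma}[{Ball~\cite[Corollary~1]{Bal80}}]\label{lem:ball}
Replacing every edge of an undirected graph by two opposite arcs, each open independently with the probability of the edge, preserves $\Rel(s,t)$.
\end{lemma}

\begin{lemma}[{Sparsification~\cite[Section~7.2]{FFG26}}]\label{lem:sparsification}
Let $G$ be undirected, let $\delta\in(0,1)$, and put $T:=\lceil\log_2(64n^2/\delta)\rceil$.
A randomised algorithm with running time $O(T(m+n\log n))$ either reports failure or finds a partition $\mathcal P$ for which $G/\mathcal P$ has total open probability at most $64T^2(n-1)$.
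With probability at least $31/32$, it finds one that also satisfies
$(1-\delta)\Rel_{G/\mathcal P}([s],[t])\leq\Rel_G(s,t)\leq\Rel_{G/\mathcal P}([s],[t])$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:undirected}]
Apply Lemma~\ref{lem:sparsification} with $\delta=\eps/8$.
Return $0$ on failure, and $1$ if $[s]=[t]$.
Otherwise merge the parallel edges of $G/\mathcal P$, apply Lemma~\ref{lem:ball}, and run the algorithm of Theorem~\ref{thm:sensitive} with error $\eps/4$.
Since $(1+\eps/4)/(1-\eps/8)\leq1+\eps$, the answer is wrong with probability at most $\frac1{32}+0.03$.
The new instance has at most $n$ vertices and total open probability $\Ot(n)$.
Contraction never decreases the reliability, so its parameter $\ell$ is at most $\min\{n,\log_2(2/\Rel_G(s,t))\}$.
\end{proof}

\section{The exponent in near-linear time}\label{sec:coarse}

To prove Theorem~\ref{thm:coarse}, we periodically forget the sets stored in the snapshots, and treat the estimates as a new source.
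Each restart loses a factor of at most $2n$, and it resets the loads to zero.

\begin{proof}[Proof of Theorem~\ref{thm:coarse}]
Let $k:=\lceil20\Lambda/\eps\rceil$, so that $2^{k/2}\geq(n+1)^{10}\geq64n^3$.
A \emph{phase} runs Algorithm~\ref{alg:main} for at most $k$ rounds, with error parameter $\frac12$ and the uniform rule with $\rho=k/\beta_*=\Ot(\eps^{-1})$.
Here $\beta_*$ is the value for the error parameter $\frac12$.
The loads cannot cause an abort in $k$ rounds.
The first phase has the standard source.
If a phase resolves $t$, we return its estimate.
Otherwise the next phase has the source $R$ with the weights $\widehat q_u$.
We return $0$ if a phase aborts or one of these weights is zero.

We analyse the process in which every phase is monitored, and which ends if a phase is halted.
In it, all outflows and weights are positive.
Let $R^j$ be the source of phase $j$, let $q^j_y$ be the corresponding values $q_y$, and put $\mu_j:=\max_{v\notin R^j}q_v^j$.
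Suppose that phase $j+1$ is begun.
We claim that
\begin{equation}\label{eq:restart}
  \tfrac12q_y^j\leq q_y^{j+1}\leq2n\,q_y^j\qquad\text{for all }y.
\end{equation}
Replacing each entry $(A,u)$ by $(\{u\},u)$ turns the final prediction of phase $j$ into $q_y^{j+1}$, and can only increase it.
With (T2), this gives the lower bound.
For the upper bound, the term of $u$ in $q_y^{j+1}$ is at most $\frac32q_u^j\Pr[u\reach y]$, where the probability refers to the graph of phase $j$.
By Lemma~\ref{lem:inequalities}(b), this is at most $\frac32q_y^j$.

\paragraph{The error.}
Let $\tau^j$ be the threshold in round $k$ of phase $j$.
Lemma~\ref{lem:monitored}(b), applied to the first round, gives $\tau^j\leq4n^22^{-k}\mu_j$.
By Lemma~\ref{lem:monitored}(a) and~\eqref{eq:restart},
\begin{equation}\label{eq:drop}
  \mu_{j+1}\leq8n\tau^j\leq32n^32^{-k}\mu_j.
\end{equation}
For $v\notin R^j$, put $\chi_j(v):=q_v^j/\mu_j\leq1$.
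By~\eqref{eq:restart} and~\eqref{eq:drop},
\begin{equation}\label{eq:growth}
  \chi_{j+1}(v)\geq\frac{2^k}{64n^3}\,\chi_j(v)\geq2^{k/2}\chi_j(v)\qquad\text{for }v\notin R^{j+1}.
\end{equation}
So a vertex with $\chi_j(v)=1$ is resolved in phase $j$, and there are at most $n$ phases.
By Lemma~\ref{lem:accuracy}, none is halted with probability at least $0.99$.

Suppose that this is so, and let $j_*$ be the last phase.
Write $q:=\Rel(s,t)$.
As $\chi_1(t)\geq q$, \eqref{eq:growth} gives $j_*-1\leq(2/k)\log_2(1/q)$, and therefore $(2n)^{j_*-1}\leq q^{-\eps}$.
By~\eqref{eq:restart}, $q^{1+\eps}\leq q_t^{j_*}\leq q^{1-\eps}$.
The output lies between $\frac12q_t^{j_*}$ and $\frac32q_t^{j_*}$, as required.

\paragraph{The time.}
A restart changes neither $R$ nor the numbers $\widehat q_u$, so the trees of Lemma~\ref{lem:implementation} are kept.
Only the entries at the vertices resolved in the phase just finished have to be replaced.
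Thus the bound of that lemma holds for all phases together.
The samples of a round have expected size at most $2(\theta+\rho)c_r$, so we have to sum~\eqref{eq:cost} over all rounds of all phases.

Fix $v\neq s$, and let $j_v$ be the last phase that begins with $v$ unresolved.
Consider the sum of the ratios $q_v^j/\tau_r$ over the rounds that begin with $v$ unresolved.
By~\eqref{eq:geometric}, the phases $j_v$ and $j_v-1$ contribute at most $16$ each.
By~\eqref{eq:restart}--\eqref{eq:growth}, a phase $j\leq j_v-2$ contributes at most
\[
  2q_v^j/\tau^j\leq32n\,\chi_{j+1}(v)\leq32n\,2^{-(j_v-j-1)k/2},
\]
and these terms add up to at most one.
Hence the sum of all $c_r$ is at most $50(n+P)$, and the expected time of the monitored process is $\Ot(m+(n+P)\eps^{-1})$.
We stop the actual algorithm after $100$ times this bound, which adds at most $0.01$ to the error probability.
\end{proof}

By Lemma~\ref{lem:ball}, Theorem~\ref{thm:coarse} also holds for undirected graphs.

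\section{A lower bound in the coin model}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use the standard two-point method.
In the first instance every arc is closed with probability $x:=k/m\leq\frac14$, and in the second with probability $x':=(k+3\eps)/m\leq\frac12$.
Both reliabilities lie in $[e^{-4k},e^{-k}]$, and their ratio is
\[
  \Bigl(\frac{1-x}{1-x'}\Bigr)^m\geq\Bigl(1+\frac{3\eps}m\Bigr)^m\geq1+3\eps>\frac{1+\eps}{1-\eps}.
\]
So no answer is correct for both, and the two laws of the first $N$ tosses have total variation distance at least $\frac12$.
The Kullback--Leibler divergence of one toss is at most $(x'-x)^2/(x(1-x))\leq12\eps^2/(mk)$, whichever arc is chosen.
Pinsker's inequality gives $12N\eps^2/(mk)\geq\frac12$.
\end{proof}

\begin{remark}\label{rem:coins}
To run Algorithm~\ref{alg:main} on a simple graph in the coin model, let a scan toss a coin for every arc into $V\setminus R$, and let the size of a sample be its number of tosses.
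Replace $\Out_u$ by the sure event whenever $u$ has an arc into $V\setminus R$, so that $\gamma_u\in\{0,1\}$.
The analysis uses $\gamma_u$ and the sizes only through \eqref{eq:outflow}--\eqref{eq:scan} and $J\geq1$.
The identity~\eqref{eq:sample}, and the first halves of~\eqref{eq:outflow} and~\eqref{eq:scan}, are unchanged.
In their second halves, $p_e$ is replaced by $1\leq2p_e$.
Only absolute constants are affected, so Theorems~\ref{thm:main} and~\ref{thm:sensitive} hold in this model.
\end{remark}

\begin{remark}\label{rem:barrier}
Suppose that, in the standard model, $\Rel(s,t)$ could always be approximated within a factor $2$ in time $O(m^{2-\delta})$, for some $\delta>0$.
Join $k=\lceil1/\eps\rceil$ copies of a graph in series, approximate the resulting reliability $\Rel(s,t)^k$, and take the $k$-th root.
This is an FPRAS with running time $\Ot((m/\eps)^{2-\delta})$.
In particular, a near-linear FPRAS for all graphs would imply one with running time $\Ot(m/\eps)$.
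We do not know whether any FPRAS for this problem has a dependence on $\eps$ of order $\eps^{-2+\delta}$.
\end{remark}

\end{document}
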